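\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\title{A short proof that Landau--Siegel zeros do not exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We rule out Landau--Siegel zeros without a determinant, an auxiliary prime or a zero estimate in several variables.
\end{abstract}

\section{Introduction}

OpenAI~\cite{OpenAI} proved the following theorem in October 2026, and several shorter proofs have since appeared. We show that the central step of these proofs, a zero estimate for polynomials in several variables, can be left out.

\begin{theorem}\label{thm:main}
Let $q\ne1$ be a fundamental discriminant and let $\chi(n)=(q/n)$. If $0<\beta<1$ and $L(\beta,\chi)=0$, then
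\[
 (1-\beta)\log|q|\ge c,
\]
where $c>0$ is an absolute, effectively computable constant.
\end{theorem}

In~\cite{OpenAI} that step is an interpolation lemma in three variables, applied over $\Q(\sqrt q,\sqrt2)$. Kerr~\cite{Kerr} uses a theorem of Masser instead. Green~\cite{Green} removed $\sqrt2$ by introducing derivatives, and van Dijk~\cite{vanDijk} proved a zero estimate in this setting by reducing modulo an auxiliary inert prime. The simplest earlier proof known to us is Granville's version~\cite[\S4]{Granville} of their argument; Guo~\cite{Guo} gives an explicit one. These proofs handle all the monomials in a region at once, through a change of basis for each prime followed by a determinant or a count of residue classes.

We need only one monomial. We choose a linear functional which kills the monomials $x^iy^j$ of small degree and take the first monomial that it does not kill. The new point is to order monomials by a weight of the shape $(i+1)e^{j/H}$ rather than $i+Hj$. Interpolation in $x$ alone then forces $j$ to be small, which is all the argument requires. In exchange, we find primes with $\chi(p)=1$ in an interval whose position is known only roughly. This gives weaker estimates for prime sums than those in~\cite{Granville}, but in Theorem~\ref{thm:main} it affects only the value of $c$.

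\paragraph{Acknowledgement}
The use of the Frobenius congruence through powers of $x^p-y$ is due to OpenAI~\cite{OpenAI}. That the resulting divisibility survives differentiation is due to Green~\cite{Green}. Kerr~\cite{Kerr} brought the pigeonhole principle to the problem, applying it to polynomials, and the size function below appears in~\cite{Guo}. Lemma~\ref{pigeonhole} is an instance of Siegel's lemma~\cite{Siegel}, and passing from it to a first nonzero value is a classical device of transcendence theory. For the contents of~\cite{OpenAI,Green,vanDijk} we rely on the accounts in~\cite{Banks,Granville,Guo,Kerr}. These also refer to further versions, including those of Barreto, Pollack and Tao, which we have not seen.

\paragraph{Analytic input}
Throughout, $p$ denotes a prime and all implied constants are absolute and effective. Note that $|q|\ge3$. We use the estimates of Chebyshev and Mertens~\cite[Theorems 414 and 425]{HW},
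\begin{equation}\label{eq:mertens}
 \sum_{p\le X}\log p\ll X,\qquad
 \sum_{p\le X}\frac{\log p}{p}=\log X+O(1)\qquad(X\ge2).
\end{equation}
We also use two inequalities from the proof of the classical zero-free region~\cite[Chapters 13 and 14]{Davenport}: if $1<s\le2$ and $\beta\in(0,1)$ is a zero of $L(\cdot,\chi)$, then
\begin{equation}\label{eq:classical}
 -\frac{\zeta'}{\zeta}(s)\le\frac1{s-1}+O(1),\qquad
 -\frac{L'}{L}(s,\chi)\le-\frac1{s-\beta}+O(\log|q|).
\end{equation}
They give the well-known fact that a zero near $1$ leaves few primes with $\chi(p)=1$.

\begin{lemma}\label{analytic}
If $0<\beta<1$, $L(\beta,\chi)=0$ and $X\ge3$, then
\[
 \sum_{\substack{p\le X\\\chi(p)=1}}\frac{\log p}{p}
 \ll\log|q|+(1-\beta)(\log X)^2.
\]
\end{lemma}
\begin{proof}
Take $s=1+1/\log X$, so that $p^s\le ep$ for $p\le X$. Since $1+\chi(n)\ge0$, adding the inequalities~\eqref{eq:classical} gives
\[
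 \frac2e\sum_{\substack{p\le X\\\chi(p)=1}}\frac{\log p}{p}
 \le\sum_{n\ge1}\frac{\Lambda(n)(1+\chi(n))}{n^s}
 \le\frac{1-\beta}{(s-1)(s-\beta)}+O(\log|q|).
\]
Now use $s-\beta>s-1=1/\log X$.
\end{proof}

\paragraph{Quadratic integers}
Put $\mathcal O=\Z[\sqrt q]$. For $\theta=u+v\sqrt q$ with $u,v\in\Z$, write
\[
 \bar\theta=u-v\sqrt q,\qquad \|\theta\|=|u|+|v|\sqrt{|q|}.
\]
Then $\|\theta+\eta\|\le\|\theta\|+\|\eta\|$ and $\|\theta\eta\|\le\|\theta\|\|\eta\|$. If $p$ is odd and $\chi(p)=-1$, Euler's criterion gives
\begin{equation}\label{eq:frobenius}
 \theta^p\equiv u^p+v^pq^{(p-1)/2}\sqrt q\equiv\bar\theta\pmod{p\mathcal O}.
\end{equation}

Let $N\ge|q|$ be an integer exceeding a sufficiently large absolute constant, and set
\[
 \mathcal A=\{u+v\sqrt q:1\le u,v\le N^4\}\subset\mathcal O.
\]
This set has $N^8$ elements, and each satisfies $\|\theta\|=\|\bar\theta\|\le2N^{9/2}$.

\paragraph{Linear functionals}
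Write $\partial=\partial/\partial x$. A choice of $N^{13}$ integers $a_{\theta,k}$ with $|a_{\theta,k}|\le2^{N^6}$ defines an $\mathcal O$-linear map $\Phi:\mathcal O[x,y]\to\mathcal O$ by
\[
 \Phi(f)=\sum_{\theta\in\mathcal A}\ \sum_{0\le k<N^5}a_{\theta,k}\,(\partial^kf)(\theta,\bar\theta).
\]
Estimating term by term, we have for all $i,j\ge0$
\begin{equation}\label{eq:size}
 \|\Phi(x^iy^j)\|\le N^{13}\,2^{N^6}(i+1)^{N^5}(2N^{9/2})^{i+j}.
\end{equation}
We first arrange for $\Phi$ to kill the monomials of small degree.

\begin{lemma}\label{pigeonhole}
There is such a choice of the $a_{\theta,k}$, not all zero, with $\Phi(x^iy^j)=0$ for $0\le i,j<N^6$.
\end{lemma}
\begin{proof}
There are $2^{N^{19}}$ choices with $1\le a_{\theta,k}\le2^{N^6}$. By~\eqref{eq:size}, each of the $N^{12}$ numbers $\Phi(x^iy^j)$ in question has at most $\exp(O(N^6\log N))$ possible values. The list of these numbers therefore has at most $\exp(O(N^{18}\log N))$ possible values. As $N$ is large, two choices give the same list, and we take their difference.
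\end{proof}

\paragraph{The first nonzero value}
Fix $\Phi$ as in Lemma~\ref{pigeonhole}, and define the \emph{weight} of the monomial $x^iy^j$ to be
\[
 (i+1)e^{j/N^5}.
\]
The next lemma takes the place of the zero estimate.

\begin{lemma}\label{first}
Among the monomials not killed by $\Phi$ there is one, $x^iy^j$, of least weight. It satisfies
\[
 N^6\le i<N^{13},\qquad j\le13N^5\log N.
\]
\end{lemma}
\begin{proof}
Pick a nonzero $a_{\theta,k}$ with $k$ as large as possible. Then
\[
 \Phi\Bigl((x-\theta)^k\prod_{\eta\in\mathcal A\setminus\{\theta\}}(x-\eta)^{N^5}\Bigr)
 =a_{\theta,k}\,k!\prod_{\eta\in\mathcal A\setminus\{\theta\}}(\theta-\eta)^{N^5}\ne0.
\]
The polynomial on the left has degree less than $N^{13}$, so some power of $x$ of weight at most $N^{13}$ is not killed by $\Phi$. Only finitely many monomials have weight at most $N^{13}$. Hence $x^iy^j$ exists, and
\[
 (i+1)e^{j/N^5}\le N^{13}.
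\]
This gives both upper bounds. In particular $j<N^6$, so Lemma~\ref{pigeonhole} forces $i\ge N^6$.
\end{proof}

\paragraph{Divisibility by primes}
Minimality of the weight makes this nonzero value highly divisible.

\begin{lemma}\label{divisible}
Let $x^iy^j$ be as in Lemma~\ref{first}. If $p>(i+1)/N^5$ and $\chi(p)=-1$, then
\[
 \Phi(x^iy^j)\in p^{\lfloor i/p\rfloor}\mathcal O.
\]
\end{lemma}
\begin{proof}
Put $h=\lfloor i/p\rfloor$ and
\[
 G=x^{i-ph}(x^p-y)^hy^j=x^iy^j+\sum_{t=1}^h(-1)^t\binom ht x^{i-pt}y^{j+t}.
\]
For $1\le t\le h$ we have
\[
 i+1-pt<(i+1)(1-t/N^5)\le(i+1)e^{-t/N^5},
\]
so $x^{i-pt}y^{j+t}$ has smaller weight than $x^iy^j$ and is killed by $\Phi$. Thus $\Phi(x^iy^j)=\Phi(G)$.

Let $I$ be the ideal $(p,\,x^p-y)$ of $\mathcal O[x,y]$. Since $\partial(x^p-y)=px^{p-1}$, the product rule shows that $\partial$ maps $I$ into $I$, and hence $I^h$ into $I^h$. Therefore $\partial^kG\in I^h$ for every $k\ge0$. The prime $p$ exceeds $N$ and so is odd. By~\eqref{eq:frobenius}, evaluation at $(\theta,\bar\theta)$ maps $I$ into $p\mathcal O$, so every term of $\Phi(G)$ lies in $p^h\mathcal O$.
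\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x^iy^j$ be as in Lemma~\ref{first}, and put
\[
 X=i+1,\qquad \mathcal S=\{p:X/N^5<p\le X,\ \chi(p)=-1\}.
\]
Write $\Phi(x^iy^j)=u+v\sqrt q$. The integers $u,v$ are not both zero, and by Lemma~\ref{divisible} both are multiples of $\prod_{p\in\mathcal S}p^{\lfloor i/p\rfloor}$. Hence
\[
 \sum_{p\in\mathcal S}\Bigl\lfloor\frac ip\Bigr\rfloor\log p
 \le\log\|\Phi(x^iy^j)\|
 \le i\log(2N^{9/2})+O(N^6),
\]
where the second inequality comes from~\eqref{eq:size} and the upper bounds in Lemma~\ref{first}. We have $\lfloor i/p\rfloor\ge X/p-1$ and $X>N^6$. Dividing by $X$ and using Chebyshev's estimate, we obtain
\[
 \sum_{p\in\mathcal S}\frac{\log p}{p}\le\frac92\log N+O(1).
\]
By Mertens' estimate, the same sum over all primes in $(X/N^5,X]$ is $5\log N+O(1)$. These primes exceed $N\ge|q|$, so those outside $\mathcal S$ have $\chi(p)=1$. Therefore
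\[
 \sum_{\substack{p\le X\\\chi(p)=1}}\frac{\log p}{p}\ge\frac12\log N-O(1).
\]
Since $X\le N^{13}$, comparison with Lemma~\ref{analytic} gives
\[
 \log N\le C\bigl(\log|q|+(1-\beta)(\log N)^2\bigr)
\]
for an absolute constant $C>0$. Finally, take $N=|q|^\gamma$, where $\gamma\ge2C$ is an absolute integer so large that $N\ge3^\gamma$ meets our standing assumption on $N$. Then $C\log|q|\le\frac12\log N$, and so
\[
 (1-\beta)\log|q|\ge\frac1{2C\gamma}.\qedhere
\]
\end{proof}

\end{document}
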